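\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\lo}{\longrightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{The sharp form of the Chogoshvili--Pontrjagin claim}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every $d$-dimensional compactum in $\R^n$ has a stable intersection with an
affine plane of codimension $k$ if and only if $k(n-d)<n$. Coordinate planes
suffice when this inequality holds, and no semialgebraic family of sets of
codimension $k$ suffices when it fails. We also show that every compactum of
dimension $\le 2k-3$ embeds in a Euclidean space so that it has no stable
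intersection with any plane of codimension $k$.
\bigskip\\
{\bf Math. Subj. Class.:} 55M10, 54F45, 14P10.
\end{abstract}

\section{Introduction}

Throughout, spaces are separable and metrizable, maps are continuous and
$I=[0,1]$. A {\em plane} is an affine subspace of $\R^n$, and a {\em coordinate
plane} is a translate of a coordinate subspace. A compactum $X\subset\R^n$ is
{\em removable} from a closed set $P$ if the inclusion of $X$ is a uniform limit
of maps $X\lo\R^n\sm P$. Otherwise $X$ and $P$ have a {\em stable intersection}.
Such intersections characterize the covering dimension.

\begin{theorem}\label{alex} (Alexandroff, see \cite{ch})
A compactum $X\subset\R^n$ has $\dim X\ge k$ if and only if it has a stable
intersection with some polyhedron of dimension $n-k$.
\end{theorem}

In 1938 Chogoshvili \cite{ch} claimed that the polyhedron can be taken to be a
plane and, following a remark of Pontrjagin, even a coordinate plane. The proof
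had a gap, and the two assertions stayed open for over fifty years; see
\cite{ad,mot} for the history. Both are false.

\begin{theorem}\label{st} (Sternfeld \cite{st})
For every $d\ge2$ some Euclidean space contains a $d$-dimensional compactum that
is removable from all coordinate planes of codimension $2$.
\end{theorem}

\begin{theorem}\label{dr} (Dranishnikov \cite{dr})
There is a $2$-dimensional compactum in $\R^4$ that is removable from all planes
of codimension $2$.
\end{theorem}

Levin and Sternfeld \cite{ls} proved that every compactum of finite dimension
$\ge3$ has an embedding violating the coordinate version of the claim. On the
other hand, Dobrowolski, Levin and Rubin \cite{dlr} proved that the claim holds
for $2$-dimensional compact ANRs.

These results leave open how much of the claim survives. How large must the
dimension of $X\subset\R^n$ be to force a stable intersection with a plane of
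codimension $k$? Does the answer change if we allow only coordinate planes, or if
we allow curved sets and polyhedra of bounded complexity? We answer both questions
for all $n$ and $k$.

Let us fix the terminology. A {\em semialgebraic family} in $\R^n$ is the family
of sections $P_a=\{x:(a,x)\in P\}$, $a\in\Lambda$, of a semialgebraic set
$P\subset\Lambda\times\R^n$, where $\Lambda$ is semialgebraic. The planes of a
given codimension form such a family. So do the algebraic sets of bounded degree
and the polyhedra with a bounded number of simplices.

A point $c$ is a {\em stable value} of $h:Y\lo\R^k$ if every map sufficiently
close to $h$ takes the value $c$. For a linear surjection $L:\R^n\lo\R^k$, a
compactum $X$ is removable from $L^{-1}(c)$ exactly when $c$ is not a stable value
of $L|_X$. We write $\dim_G$ for cohomological dimension, and ``almost every''
means every one outside a set of first category.

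\begin{theorem}\label{main}
Let $1\le k\le n$ and $0\le d\le n$. The following conditions are equivalent:

(1) $k(n-d)<n$;

(2) every $d$-dimensional compactum in $\R^n$ has a stable intersection with a
coordinate plane of codimension $k$;

(3) every $d$-dimensional compactum in $\R^n$ has a stable intersection with a
plane of codimension $k$;

(4) there is a semialgebraic family of closed subsets of $\R^n$ of dimension
$\le n-k$ such that every $d$-dimensional compactum in $\R^n$ has a stable
intersection with one of its members.
\end{theorem}

This follows from two theorems, in which $1\le k\le n$.

\begin{theorem}\label{upper}
If a compactum $X\subset\R^n$ is removable from all coordinate planes of
codimension $k$, then $\dim X\le n-\lceil n/k\rceil$.
\end{theorem}

\begin{theorem}\label{lower}
Let $\mathcal P$ be a semialgebraic family of closed subsets of $\R^n$ of
dimension $\le n-k$. Then there is a compactum $X\subset\R^n$ that is removable
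from every member of $\mathcal P$ and satisfies
$\dim X=\dim_GX=n-\lceil n/k\rceil$ for every abelian group $G\ne0$.
\end{theorem}

Theorem \ref{dr} corresponds to the family of planes with $n=4$ and $k=2$. Our
last theorem prescribes the topological type of $X$. It extends the result of
Levin and Sternfeld from coordinate planes to all planes.

\begin{theorem}\label{emb}
Let $k\le d\le 2k-3$ and $n\ge 2d+3$, and let $Y$ be a compactum with
$\dim Y\le d$. Let $\mathcal U\subset C(Y,\R^n)$ be the set of maps $e$ such that
$L\circ e$ has no stable values for any linear surjection $L:\R^n\lo\R^k$. Then
$\mathcal U$ is closed and nonempty, and almost every map in $\mathcal U$ is an
embedding. In particular, $Y$ embeds in $\R^n$ as a compactum removable from all
planes of codimension $k$.
\end{theorem}

One step of the method, a parameter count, has a counterpart in the work of Levin and Lewis \cite{ll} on the geometry of
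maps, where these questions are not considered. They show that one generic
function lowers the dimension of all the fibers of a map at once
\cite[Theorem 1.8]{ll}. The reason is that it cannot satisfy more independent
conditions than there are parameters \cite[Proposition 4.4]{ll}. To gain room
they add a coordinate, and they use the fact that a compactum in $X\times I$
without vertical intervals projects lightly to $X$ \cite[Theorem 1.9]{ll}.

In Theorem \ref{lower} a similar count is applied to the multiple intersections of
the members of $\mathcal P$, together with their limits. Extra coordinates give
all these sets the expected codimension, and one generic map brings them back to
$\R^n$ without losing it. A similar alternative between a light projection and vertical
intervals is the main step of Theorem \ref{upper}.

Section 2 contains the proof of Theorem \ref{main} and some consequences.
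Section 3 deals with generic polynomial maps. Theorems \ref{upper}, \ref{lower}
and \ref{emb} are proved in Section 4, and Section 5 collects remarks and an open
problem.

\section{Applications}

{\bf Proof of Theorem \ref{main}.} Since $n-d$ is an integer, (1) is equivalent to
$d>n-\lceil n/k\rceil$. So (1)$\Rightarrow$(2) is Theorem \ref{upper}, and
(2)$\Rightarrow$(3)$\Rightarrow$(4) is clear. If (1) fails, then for any family as
in (4) the compactum of Theorem \ref{lower} contains a compactum of dimension
exactly $d$. This subset is removable from every member of the family, so (4)
fails. \qed

The original claim is the case $d=k$. The inequality $k(n-k)<n$ can be written as
$(k-1)(n-k-1)<1$, which gives the following.

\begin{corollary}
Let $1\le k\le n$. Each of the two versions of Chogoshvili's claim holds for all
$k$-dimensional compacta in $\R^n$ if and only if $k\in\{1,n-1,n\}$.
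\end{corollary}

Solving (1) for $n$ gives the optimal ambient dimension.

\begin{corollary}
Let $2\le k\le n$. The space $\R^n$ contains a $d$-dimensional compactum removable
from all planes of codimension $k$ if and only if $n\ge kd/(k-1)$. The same is
true for coordinate planes. In particular, the least possible dimension of the
Euclidean space in Theorem \ref{st} is $2d$.
\end{corollary}

Next we show that the complexity of the polyhedron in Theorem \ref{alex} cannot be
bounded in terms of $n$ when $2\le k\le n-2$.

\begin{corollary}\label{bounded}
For all $1\le k\le n$ and every $m$ there is a compactum $X\subset\R^n$ of
dimension $n-\lceil n/k\rceil$ such that:

(1) $X$ is removable from every union of at most $m$ simplices of dimension
$\le n-k$;

(2) no polynomial map $\R^n\lo\R^k$ of degree $\le m$ has a stable value on $X$.
\end{corollary}
{\bf Proof.} Apply Theorem \ref{lower} to the family consisting of the polyhedra
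in (1) and of those fibers of the maps in (2) that have dimension $\le n-k$. Let
$F$ be a map as in (2). If $\dim F^{-1}(c)\le n-k$, then $X$ is removable from
$F^{-1}(c)$, so $c$ is not a stable value of $F|_X$. Such points $c$ are dense in
$\R^k$, and the set of stable values is open. Hence it is empty. \qed

Finally, take $k=d$ in Theorem \ref{emb}.

\begin{corollary}
Every compactum of finite dimension $d\ge3$ embeds in $\R^{2d+3}$ as a compactum
removable from all planes of codimension $d$.
\end{corollary}

Together with \cite{dlr} and the trivial case $d=1$, this settles the claim for
compact ANRs. One of finite dimension $d\ge1$ satisfies the claim in all its
Euclidean embeddings if and only if $d\le2$.

\section{Generic polynomial maps}

We use the following facts about semialgebraic sets; see \cite[Chapter 2]{bcr} and
\cite[Chapter 4]{vdd}. Their dimension agrees with the covering dimension. If $f$
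is a semialgebraic map, then $T_i=\{t:\dim f^{-1}(t)=i\}$ is semialgebraic and
$\dim f^{-1}(T_i)=\dim T_i+i$ whenever $T_i\neq\emptyset$, $i\ge0$. A
semialgebraic subset of $\R^N$ has dimension $\ge m$ if and only if its projection
to some $m$ coordinates has nonempty interior. If its dimension is less than $N$,
it is nowhere dense.

The first proposition is our version of the parameter count in
\cite[Proposition 4.4]{ll}. Statements of this kind for planes go back to Roberts
\cite{ro}.

\begin{proposition}\label{gp}
Let $\{Q_a\}_{a\in\Lambda}$ be a semialgebraic family in $\R^n\times\R^N$ with
$\dim Q_a\le N+e$ for all $a$, where $e\ge0$. Let $m\ge\dim\Lambda$, and let $W$
be the space of polynomial maps $\R^n\lo\R^N$ of degree $\le m$. Then every $w$
outside a nowhere dense subset of $W$ satisfies
$$\dim\{x:(x,w(x))\in Q_a\}\le e\quad\text{for all }a\in\Lambda.$$
\end{proposition}
{\bf Proof.} Let $\Theta$ be the set of tuples $(a,x_0,y_0,\dots,x_m,y_m,w)$ such
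that the $x_i$ are distinct, $(x_i,y_i)\in Q_a$ and $w(x_i)=y_i$. Polynomials of
degree $\le m$ take arbitrary values at $m+1$ distinct points. So, for fixed
$(x_i,y_i)$, the admissible $w$ form a plane of codimension $(m+1)N$ in $W$. Hence
$$\dim\Theta\le\dim\Lambda+(m+1)e+\dim W .$$
If the conclusion fails for $w$, then the fiber of $\Theta\lo W$ over $w$ has
dimension $\ge(m+1)(e+1)$. The maps with such a large fiber form a semialgebraic
set of dimension at most $\dim W+\dim\Lambda-(m+1)<\dim W$. \qed

We will need general position for limits as well. Much more is known about
Hausdorff limits of semialgebraic sets \cite{lsp}, but the following elementary
statement is enough.

\begin{proposition}\label{lim}
Let $\mathcal Q$ be a semialgebraic family of subsets of $\R^N$ of dimension
$\le e$, where $0\le e<N$. Then there is a semialgebraic family $\mathcal Q^*$ of
sets of dimension $\le e$ such that every Hausdorff limit of nonempty compact
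members of $\mathcal Q$ lies in a member of $\mathcal Q^*$.
\end{proposition}
{\bf Proof.} Let $\pi$ be a projection onto $e+1$ of the coordinates. There are
finitely many polynomials $q_i(a,u)$ whose signs determine whether
$u\in\pi(Q_a)$. The set $\pi(Q_a)$ has empty interior. Therefore it lies in the
zero set of the product of those $q_i(a,\cdot)$ that do not vanish identically.

Thus there is $m$ such that every $\pi(Q_a)$ lies in the zero set of a polynomial
of degree $\le m$ whose coefficient vector has length $1$. Call such polynomials
normalized. They form a compact set, so the same is true of $\pi(Q)$ for every
Hausdorff limit $Q$. Let $\mathcal Q^*$ consist of the sets
$\bigcap_\pi(p_\pi\circ\pi)^{-1}(0)$ with all $p_\pi$ normalized. Every projection
of such a set to $e+1$ coordinates has empty interior, so its dimension is
$\le e$. \qed

The next proposition turns dimension bounds into uniform statements about
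neighborhoods. Let $M=[-1,1]^n$ and let $B$ be a union of faces of $M$. For a
closed $Z\subset M$ we write $H^i(Z,B)$ for the integral \v Cech cohomology of the
pair $(Z,Z\cap B)$.

\begin{proposition}\label{unif}
Let $\Lambda$ be a compactum and $z:M\times\Lambda\lo[0,\infty)$ a map. Put
$Z_\theta(a)=\{x:z(x,a)\le\theta\}$, and assume that $\dim Z_0(a)\le e$ for all
$a$, where $e\ge 0$.

(1) For every $\theta>0$ there is $\theta'\in(0,\theta)$ such that the restriction
$H^{e+1}(Z_\theta(a),B)\lo H^{e+1}(Z_{\theta'}(a),B)$ is zero for all $a$.

(2) If $e=0$, then for every $\delta>0$ there is $\theta>0$ such that, for all
$a$, every component of $Z_\theta(a)$ has diameter $<\delta$.
\end{proposition}
{\bf Proof.} (1) Fix $a_0$. Choose a neighborhood $V$ of $Z_0(a_0)$ in $M$ that is
a subcomplex of a cubical subdivision of $M$ and on which $z(\cdot,a_0)<\theta$.
The group $H^{e+1}(V,B)$ is finitely generated, and $H^{e+1}(Z_0(a_0),B)=0$. By
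continuity of \v Cech cohomology there is a smaller compact neighborhood $V'$ of
$Z_0(a_0)$ such that $H^{e+1}(V,B)\lo H^{e+1}(V',B)$ is zero. For all $a$ near
$a_0$ and all small $\theta'$ we have
$Z_{\theta'}(a)\subset V'\subset V\subset Z_\theta(a)$. Now use the compactness of
$\Lambda$.

(2) Argue in the same way, with a neighborhood $V'$ of $Z_0(a_0)$ that is a finite
disjoint union of compacta of diameter $<\delta$. \qed

\section{Proofs of Theorems \ref{upper}, \ref{lower} and \ref{emb}}

We begin with the classical results that are needed. Besides those stated below,
we use the countable sum theorem, the equality $\dim(Y\times I)=\dim Y+1$ for
nonempty compacta, and the Hurewicz inequality
$\dim Y\le\dim Y'+\sup_y\dim f^{-1}(y)$ for a map $f:Y\lo Y'$ of compacta
\cite{en}. The following is a special case of Va\u\i n\v ste\u\i n's refinement of
this inequality.

\begin{theorem}\label{vain} (\cite[Section 4.3]{en})
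Let $\mu:Y\lo Y'$ be a map of compacta whose fibers have dimension $\le1$. If
$\dim Y'\le m$ and the set of points of $Y'$ with a nondegenerate fiber has
dimension $\le m-1$, then $\dim Y\le m$.
\end{theorem}

\begin{theorem}\label{hardt} (Hardt, see \cite[Theorem 9.3.2]{bcr})
Let $\{P_a\}_{a\in\Lambda}$ be a semialgebraic family of subsets of a cube $M'$.
Then $\Lambda$ is a finite union of sets $\Lambda_i$ with the following property.
There are a set $P^i\subset M'$ and homeomorphisms $h_a:M'\lo M'$, depending
continuously on $a\in\Lambda_i$, such that $h_a(P^i)=P_a$.
\end{theorem}

\begin{proposition}\label{light}
Let $Y$ be a compactum.

(1) A map $h:Y\lo\R^k$ without stable values is a uniform limit of maps into
$(k-1)$-dimensional compact polyhedra.

(2) If a light map $h:Y\lo\R^N$ is a uniform limit of maps into compact polyhedra
of dimension $\le m$, then $\dim Y\le m$.
\end{proposition}
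{\bf Proof.} (1) Take a fine cubical grid. For each cube meeting $h(Y)$, take a
close approximation of $h$ that misses the center of the cube. Glue it to $h$ by a
cut-off function supported in the preimage of a small ball about that center. The
resulting map misses all the centers. Compose it with the radial projections to
the boundaries of the cubes.

(2) Let $\epsilon>0$. Since $h$ is light, all components of the fibers of a
sufficiently close map $h'$ have diameter $<\epsilon$. Take such an $h'$ with
values in a polyhedron of dimension $\le m$. Its monotone factor is an
$\epsilon$-map onto a compactum which admits a light map to this polyhedron, and
so has dimension $\le m$. \qed

\begin{proposition}\label{grid}
Let $\mathcal G$ be the $m$-skeleton of a grid of cubes of side $\delta$ in
$\R^n$. Let $\Pi=A^{-1}([-t,t]^k)$, where $A:\R^n\lo\R^k$ is an affine surjection
and $t>0$. Let $f:Z\lo\mathcal G$ be a map of a compactum with $\dim Z\le m-k$ and
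$\dist(f(z),\Pi)\le a$ for all $z$. Then $f$ is homotopic in $\mathcal G$,
relative to $f^{-1}(\Pi)$, to a map into $\Pi\cap\mathcal G$, by a homotopy that
moves each point by at most $a+2\delta\sqrt n$.
\end{proposition}
{\bf Proof.} Recall the usual sweeping argument. Let $h$ map a compactum of
dimension $\le p$ to a locally finite complex of convex polytopes, and let $K$ be
a subcomplex containing the $p$-skeleton. Clear the cells outside $K$ in order of
decreasing dimension, by extending maps to their boundary spheres. This gives a
map into $K$ that agrees with $h$ on $h^{-1}(K)$ and sends each $z$ into every
cell containing $h(z)$.

The intersections of the faces of $\Pi$ with the cells of the grid make $\Pi$ a
complex of polytopes. A cell of this complex that meets the relative interior of a
grid cell $\sigma$ has dimension $\ge\dim\sigma-k$. So the subcomplex
$\Pi\cap\mathcal G$ contains the $(m-k)$-skeleton. Compose $f$ with the nearest
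point retraction onto $\Pi$ and sweep the result into $\Pi\cap\mathcal G$. We get
a map $f'$ that equals $f$ on $f^{-1}(\Pi)$ and is $(a+\delta\sqrt n)$-close to
$f$. Since $\dim(Z\times I)\le m$, the linear homotopy from $f$ to $f'$ can be
swept into $\mathcal G$. \qed

\noindent{\bf Proof of Theorem \ref{upper}.}
Write $n=kq+r$ with $0\le r<k$, and put $m=q(k-1)$. No projection to $k$ of the
coordinates has a stable value on $X$ or on a closed subset of $X$. Split any $kq$
coordinates into $q$ blocks of size $k$ and apply Proposition \ref{light}(1) to
each block. We obtain:

\smallskip
$(*)$ the projection of $X$ to any $kq$ coordinates is a uniform limit of maps
into compact polyhedra of dimension $\le m$.
\smallskip

\noindent{\bf The case $r=0$.} By $(*)$ and Proposition \ref{light}(2),
$\dim X\le m=n-n/k$.

\smallskip
\noindent{\bf The case $r=1$.} Here $m=n-\lceil n/k\rceil$. Suppose that
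$\dim X>m$. By a {\em $j$-prism} we mean a set $J_1\times\dots\times J_j\times Z$,
where the $J_i$ are nondegenerate closed intervals and $Z\subset\R^{n-j}$ is a
nonempty compactum. The set $X$ is a $0$-prism. It contains no $j$-prism with
$j\ge k$, since the first $k$ coordinates have a stable value on such a prism.
Take the largest $j$ for which $X$ contains a $j$-prism $Y$ of dimension $>m$.

Let $\pi:\R^n\lo\R^{n-1}$ forget the $(j+1)$-st coordinate, and write points of
$\R^n$ as $(\pi(x),x_{j+1})$. Let $\pi|_Y=\lambda\circ\mu$ be the monotone-light
factorization, with $\mu:Y\lo Y'$ monotone and onto. Then
$\mu^{-1}(y)=\{\lambda(y)\}\times T_y$, where $T_y$ is a point or a closed
interval.

We first show that $\dim Y'\le m$. Let $\epsilon>0$. By $(*)$ there is a map $g$
from $Y$ to a compact polyhedron of dimension $\le m$ with $|g-\pi|<\epsilon$.
Extend it, keeping these properties, over a neighborhood $U$ of $Y$ in $\R^n$.
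Each $y\in Y'$ has an open neighborhood $V_y$ and an open interval $O_y$ such that
$\lambda(V_y)\times O_y\subset U$ and $T_{y'}\subset O_y$ for all $y'\in V_y$.
Take a finite partition of unity $\{\phi_i\}$ on $Y'$ whose supports form a star
refinement of $\{V_y\}$. Choose $y_i$ in the support of $\phi_i$ and
$t_i\in T_{y_i}$. Then
$$\sigma(y)=\Big(\lambda(y),\sum_i\phi_i(y)t_i\Big)$$
lies in $U$, and $g\circ\sigma$ is $\epsilon$-close to the light map $\lambda$.
Proposition \ref{light}(2) gives $\dim Y'\le m$.

For a nondegenerate closed interval $J$ put $E_J=\{y\in Y':J\subset T_y\}$. This
set is closed and $\lambda$ is injective on it. If it is nonempty, then
$\lambda(E_J)\times J$ is a $(j+1)$-prism in $X$. By the choice of $j$ this prism
has dimension $\le m$, so $\dim E_J\le m-1$. The points with a nondegenerate fiber
form the union of the $E_J$ over the intervals with rational endpoints. So they
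form a set of dimension $\le m-1$. By Theorem \ref{vain}, $\dim Y\le m$, a
contradiction.

\smallskip
\noindent{\bf The case $r\ge2$.} Project $X$ to the last $r-1$ coordinates. The
previous case applies to every fiber, regarded as a subset of $\R^{kq+1}$. Hence
$\dim X\le m+r-1=n-\lceil n/k\rceil$. \qed

\noindent{\bf Proof of Theorem \ref{lower}.}
Put $s=\lceil n/k\rceil$ and $d=n-s$. If $d=0$, a point will do, so let $d\ge1$.
Add the coordinate planes of codimension $k$ to $\mathcal P$ and discard the empty
members. By Theorem \ref{upper} it is enough to find $X$, removable from all
members of $\mathcal P$, with $\dim_GX\ge d$ for all $G\ne0$.

We will obtain $X$ from $M=[-1,1]^n$ by deleting thin neighborhoods of countably
many perturbed members of $\mathcal P$. This general plan should be compared with
\cite{dr}. The task is to control all their multiple intersections uniformly. Let
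$B$ be the union of the faces $x_i=\pm1$ of $M$ with $i\le s$, and $B'$ the union
of those with $i>s$.

\smallskip
\noindent{\bf Step 1. A countable subfamily.}
Apply Theorem \ref{hardt} to the sets $P_a\cap M'$, where $M'=[-2,2]^n$, and
choose a countable dense subset of each $\Lambda_i$. If $a'\in\Lambda_i$ is close
to $a\in\Lambda_i$, then $h_a\circ h_{a'}^{-1}$ is close to the identity and maps
$M'\sm P_{a'}$ onto $M'\sm P_a$. So a compactum in $M$ that is removable from the
chosen members is removable from all members of $\mathcal P$. List the chosen
members as $P_1,P_2,\dots$, each one occurring infinitely often.

\smallskip
\noindent{\bf Step 2. Extra coordinates.}
Put $N=ns$. For $y=(y_1,\dots,y_s)\in(\R^n)^s=\R^N$ let
$$y[t]=ty_1+t^2y_2+\dots+t^sy_s .$$
Below, $\alpha$ always denotes a set of positive integers with
$1\le|\alpha|\le s$. Put $K_j=j(2j(j+1))^{s-1}$. For any vectors $v_j\in\R^n$,
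$j\in\alpha$, there is $y\in\R^N$ with
\begin{equation}\label{interp}
y[1/j]=v_j\quad(j\in\alpha),\qquad |y|\le\sum_{j\in\alpha}K_j|v_j| .
\end{equation}
Indeed, take $y[t]=\sum_j p_j(t)v_j$ with
$$p_j(t)=jt\prod_{i\in\alpha\sm\{j\}}\frac{t-1/i}{1/j-1/i}.$$
Since $|1/j-1/i|\ge 1/(j(j+1))$, the absolute values of the coefficients of $p_j$
sum to at most $K_j$. It is essential that $K_j$ does not depend on $\alpha$.

Let $\Omega=M\times\{y:|y|\le2\}$ and
$$Q_\alpha=\{(x,y)\in\Omega:\ x+y[1/j]\in P_j\text{ for all }j\in\alpha\}.$$
The sets $Q_\alpha$ with $|\alpha|=l$ belong to one semialgebraic family. Its
parameters are $l$ members of $\mathcal P$ and $l$ distinct numbers
$t_1,\dots,t_l\in(0,1]$. For fixed $x$ the map $y\mapsto(x+y[t_i])_{i\le l}$ is an
affine surjection onto $(\R^n)^l$. So all members of this family have dimension
$\le n+N-kl$.

Let $\mathcal Q_l$ be the closure, in the Hausdorff metric, of the set of nonempty
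$Q_\alpha$ with $|\alpha|=l$. It is compact. By Proposition \ref{lim}, each of its
members lies in a member of a semialgebraic family $\mathcal Q_l^*$ of sets of
dimension $\le n+N-kl$.

\smallskip
\noindent{\bf Step 3. Two generic maps.}
By Proposition \ref{gp} there is a polynomial map $w:\R^n\lo\R^N$, with $|w|\le1$
on $M$, such that the sets $Z(Q)=\{x:(x,w(x))\in Q\}$ satisfy
$$\dim Z(Q)\le\max(n-kl,0)\qquad(Q\in\mathcal Q_l^*,\ 1\le l\le s).$$
Now apply Proposition \ref{gp} to the families of sets
$Z(Q)\times\{0\}\subset\R^n\times\R^d$. We get a polynomial map $g:\R^n\lo\R^d$,
with $|g_i(x)-x_{s+i}|<1/2$ on $M$ for all $i$, such that
$$\dim\big(Z(Q)\cap g^{-1}(0)\big)\le\max(s-kl,0)\le s-l
\qquad(Q\in\mathcal Q_l^*,\ 1\le l\le s).$$

For a compact $Q\subset\Omega$ and $\tau\ge0$ put
$$Z_\tau(Q)=\{x\in M:\dist((x,w(x)),Q)\le\tau\},\qquad
Y_\tau(Q)=Z_\tau(Q)\cap\{|g|\le\tau\}.$$
Both sets are empty if $Q$ is. We have $\dim Y_0(Q)\le s-l$ for
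$Q\in\mathcal Q_l$. Since $ks\ge n$, we also have $\dim Z_0(Q)\le0$ for
$Q\in\mathcal Q_s$. By Proposition \ref{unif}(1) there are numbers
$1/2=\theta_0>\theta_1>\dots>\theta_s>0$ such that the restriction
\begin{equation}\label{zero}
H^{s-l+1}(Y_{\theta_{l-1}}(Q),B)\lo H^{s-l+1}(Y_{\theta_l}(Q),B)
\end{equation}
is zero for all $Q\in\mathcal Q_l$ and $1\le l\le s$. Put $\theta=\theta_s$ and
$$D=\{x\in M:|g(x)|\le\theta\},\qquad D'=\{x\in M:|g(x)|\ge\theta\}.$$
Note that $B'\subset D'$.

\smallskip
\noindent{\bf Step 4. The compactum.}
For $x\in M$ let $f_j(x)=x+w(x)[1/j]$ and $r_j(x)=\dist(f_j(x),P_j)$. We choose
numbers $\theta=\zeta_0\ge\zeta_1\ge\dots>0$ by induction and put
$\eta_j=\zeta_j/(2sK_j)$. Having chosen $\zeta_i$ for $i<j$, take $\delta_j>0$
such that each $r_i$, $i<j$, varies by less than $\eta_i/2$ on every set of
diameter $<\delta_j$. By Proposition \ref{unif}(2), take $\zeta_j\le\zeta_{j-1}$
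such that all components of all $Z_{\zeta_j}(Q)$, $Q\in\mathcal Q_s$, have
diameter $<\delta_j$. Define
$$X=\{x\in M:\ r_j(x)\ge\eta_j\text{ for all }j\}.$$
The maps $f_j$ converge uniformly to the identity, and $f_j(X)$ misses $P_j$. By
Step 1, $X$ is removable from every member of $\mathcal P$.

Put $C_j=\{r_j\le\eta_j\}$, $O_j=\{r_j<2\eta_j\}$ and
$O_\alpha=\bigcap_{j\in\alpha}O_j$. If $x\in O_\alpha$, there are vectors $v_j$
with $|v_j|<2\eta_j$ and $f_j(x)+v_j\in P_j$ for $j\in\alpha$. The vector $y$
given by (\ref{interp}) satisfies $|y|\le\zeta_{\min\alpha}$ and
$(x,w(x)+y)\in Q_\alpha$. Thus $O_\alpha\subset Z_{\zeta_{\min\alpha}}(Q_\alpha)$.
This has two consequences:

\smallskip
(a) $D\cap O_\alpha\subset Y_\theta(Q_\alpha)$;

(b) if $|\alpha|=s$ and $i<\min\alpha$, then $r_i$ varies by less than $\eta_i/2$
on every connected subset of $O_\alpha$.

\smallskip
\noindent{\bf Step 5. A cover of order $s$.}
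Fix $m$. We claim that $C_1\cup\dots\cup C_m$ is covered by closed sets
$E_j\subset O_j$, $j\le m$, such that no point lies in more than $s$ of them.

Use downward induction, starting from $E_m=C_m$. Suppose that such sets
$E_{i+1},\dots,E_m$ cover $C_{i+1}\cup\dots\cup C_m$. Let $R$ be the union of
their $s$-fold intersections. These intersections are closed and pairwise
disjoint, so every component of $R$ lies in some $O_\alpha$ with $|\alpha|=s$ and
$\min\alpha>i$. By (b), no component of $R$ meets both $C_i$ and
$F=\{r_i\ge3\eta_i/2\}$. Hence $R$ is the disjoint union of closed sets
$R_0\supset R\cap C_i$ and $R_1\supset R\cap F$.

Take an open set $U\supset C_i\cup R_0$ whose closure misses $F\cup R_1$. Then
$\partial U\cap R=\emptyset$. Put $E_i=\overline U$ and replace $E_j$ by
$E_j\sm U$ for $j>i$. A point of $U$ now lies only in $E_i$, and a point of
$\partial U$ lies in $E_i$ and in at most $s-1$ other sets. This proves the claim.

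\smallskip
\noindent{\bf Step 6. A class that vanishes on the deleted set.}
Let $\phi$ be a generator of $H^s(M,B)\cong\mathbb Z$, and let
$C=D\cap(C_1\cup\dots\cup C_m)$. We show that $\phi$ restricts to zero in
$H^s(C,B)$.

Let $\Delta$ be the simplex with vertices $1,\dots,m$, and let $\Delta_\alpha$ be
the face spanned by $\alpha\subset\{1,\dots,m\}$. For $0\le l\le s$ and $\tau>0$
put
$$T^l_\tau=\bigcup_{|\alpha|\le l}\Delta_\alpha\times Y_\tau(Q_\alpha)
\ \subset\ \Delta\times M ,$$
so that $T^0_\tau=\emptyset$. Let $p:\Delta\times M\lo M$ be the projection. The
cohomology of these spaces is taken relative to $p^{-1}(B)$, which we again denote
by $B$. If $\alpha\subset\alpha'$ then $Q_{\alpha'}\subset Q_\alpha$. Therefore
$T^l_\tau\sm T^{l-1}_\tau$ is the disjoint union of the sets
$\operatorname{int}\Delta_\alpha\times Y_\tau(Q_\alpha)$ with $|\alpha|=l$. This
gives an exact sequence
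$$\bigoplus_{|\alpha|=l}H^{s-l+1}(Y_\tau(Q_\alpha),B)\lo
H^s(T^l_\tau,B)\lo H^s(T^{l-1}_\tau,B),$$
which is natural with respect to decreasing $\tau$.

Suppose that $p^*\phi$ vanishes on $T^{l-1}_{\theta_{l-1}}$. Then its restriction
to $T^l_{\theta_{l-1}}$ comes from the first group of the sequence. Since
(\ref{zero}) is zero, $p^*\phi$ vanishes on $T^l_{\theta_l}$. By induction it
vanishes on $T^s_\theta$.

Enlarge the sets $E_j$ of Step 5 to open subsets of $O_j$, still with no point in
more than $s$ of them. Take a partition of unity on $C$ subordinate to these open
sets, and regard it as a map $\kappa:C\lo\Delta$. By (a), the map
$x\mapsto(\kappa(x),x)$ sends $C$ into $T^s_\theta$. Its composition with $p$ is
the inclusion of $C$, so $\phi$ vanishes on $C$.

\smallskip
\noindent{\bf Step 7. The dimension of $X$.}
Let $G\ne0$. Let $\psi\in H^d(M,D';G)$ be the pull-back under $g$ of a nonzero
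element of $H^d(\R^d,\{|u|\ge\theta\};G)\cong G$. The linear homotopy from $g$ to
the projection onto the last $d$ coordinates keeps $B'$ in $\{|u|\ge\theta\}$.
Hence the image of $\phi\smile\psi$ in $H^n(M,B\cup B';G)\cong G$ is nonzero.

Suppose that $\psi$ vanishes on $(X,X\cap D')$. By continuity it vanishes on
$(X_m,X_m\cap D')$ for some $m$, where
$X_m=\{x\in M:r_j(x)\ge\eta_j\text{ for }j\le m\}$. Then $\psi$ comes from
$H^d(M,X_m\cup D';G)$. By Step 6, $\phi$ comes from $H^s(M,C\cup B)$. But
$C\cup X_m\cup D'=M$, so $\phi\smile\psi=0$, a contradiction. Thus
$H^d(X,X\cap D';G)\ne0$, and $\dim_GX\ge d$. \qed

\noindent{\bf Proof of Theorem \ref{emb}.}
Let $\mathcal A$ be the set of affine maps $A:\R^n\lo\R^k$ whose linear part has
orthonormal rows. Then $|A(x)|$ is the distance from $x$ to the plane $A^{-1}(0)$.
For $e\in C(Y,\R^n)$ put
$$\rho(e)=\sup_{A\in\mathcal A}\ \inf\big\{\|A\circ e-u\|:\
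u:Y\lo\R^k\sm\{0\}\big\},$$
where $\|\cdot\|$ is the uniform norm. The function $\rho$ is $1$-Lipschitz and
$\mathcal U=\rho^{-1}(0)$. So $\mathcal U$ is closed, and it contains the constant
maps. Put $c=12\sqrt n$.

\smallskip
\noindent{\bf Claim.} {\em Let $Y_0,Y_1\subset Y$ be disjoint closed sets,
possibly empty. Let $\rho(e)<\delta$ and $\delta'>0$. Then there is $e'$ with
$\|e'-e\|\le c\delta$, $\rho(e')<\delta'$ and
$\dist(e'(Y_0),e'(Y_1))\ge\delta/4$.}
\smallskip

The claim implies the theorem. Given $e\in\mathcal U$ and $\delta>0$, apply it
once with $\delta'=\delta_1=\delta/(40c)$. Then apply it repeatedly, with empty
sets, to the pairs $\delta_i,\delta_{i+1}=\delta_i/2$. The later moves add up to
at most $\delta/20$. So the limit map lies in $\mathcal U$, is
$(c+1)\delta$-close to $e$, and has disjoint images of $Y_0$ and $Y_1$. Thus the
maps with disjoint images of $Y_0$ and $Y_1$ form a dense open subset of
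$\mathcal U$. Apply the Baire theorem to a countable family of pairs $(Y_0,Y_1)$
that separates points.

We prove the claim by a variant of the finger moves of geometric topology. Put
$b=\delta\sqrt n$, and fix $t>0$ with $(4\sqrt k+2)t<\delta'$.

\smallskip
\noindent{\bf Step 1. Reduction to finitely many planes.}
The map $e'$ will take values in the ball of radius $\|e\|+c\delta$ about $0$.
Only those $A\in\mathcal A$ that vanish somewhere in this ball matter, and they
form a compact set. Choose $A_1,\dots,A_r\in\mathcal A$ such that each of them is
$t$-close on the ball to some $A_j$. Choose $u_j:Y\lo\R^k\sm\{0\}$ with
$\|A_j\circ e-u_j\|<\delta$.

Pass to the nerve of a fine open cover of $Y$ of order $\le d+1$. At the cost of
moving $e$ by less than $b$, we may then assume that $Y$ is a polyhedron of
dimension $\le d$, that $Y_0,Y_1$ are disjoint subpolyhedra, and that $e$ and the
$u_j$ are piecewise linear.

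Let $\mathcal G_0$ be the $(d+1)$-skeleton of the grid with vertex set
$\delta\mathbb Z^n$, and let
$\mathcal G_1=\mathcal G_0+(\delta/2,\dots,\delta/2)$. A point of $\mathcal G_0$
has at least $n-d-1$ coordinates in $\delta\mathbb Z$, and a point of
$\mathcal G_1$ has at least $n-d-1$ coordinates in $\delta\mathbb Z+\delta/2$.
Since $2(n-d-1)>n$, we get $\dist(\mathcal G_0,\mathcal G_1)\ge\delta/2$. By
sweeping and simplicial approximation there is a piecewise linear map $e_0$ with
$\|e_0-e\|\le2b$ and $e_0(Y_i)\subset\mathcal G_i$ for $i=0,1$. We have
$\|A_j\circ e_0-u_j\|<3b$.

\smallskip
\noindent{\bf Step 2. The sets to be moved.}
Define semialgebraic maps $H_j:Y\times I\lo\R^k$ by
$H_j(y,\tau)=(1-\tau)A_j(e_0(y))+\tau u_j(y)$. For generic
$(c_1,\dots,c_r)\in(\R^k)^r$ we have $\dim H_j^{-1}(c_j)\le d-k+1$. Moreover, for
$i\ne j$ the point $(c_i,c_j)$ is not a value of the map
$(y,\tau,\tau')\mapsto(H_i(y,\tau),H_j(y,\tau'))$, because $d+2<2k$.

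Choose such $c_j$ with $|c_j|<t$ and $|c_j|<\min|u_j|$, and subtract $c_j$ from
both $A_j$ and $u_j$. Then the compact sets
$$\Gamma_j=\{y\in Y:\ 0\text{ lies on the segment }[A_j(e_0(y)),u_j(y)]\}$$
are pairwise disjoint and have dimension $\le d-k+1$. Also $|A_j\circ e_0|<3b$ on
$\Gamma_j$. Put $P_j=A_j^{-1}(0)$, $\Pi_j=A_j^{-1}([-t,t]^k)$ and
$$\Sigma_j=\Gamma_j\sm e_0^{-1}(\operatorname{int}\Pi_j),\qquad
\Sigma_j^0=\Sigma_j\cap e_0^{-1}(\Pi_j).$$
Since $e_0^{-1}(P_i)\subset\Gamma_i$ for every $i$, the set $e_0(\Sigma_j)$ misses
$P=P_1\cup\dots\cup P_r$.

\smallskip
\noindent{\bf Step 3. The tracks.}
By Proposition \ref{grid} with $m=d+1$, the restriction of $e_0$ to
$\Sigma_j\cap Y_i$ can be deformed into $\Pi_j$ within $\mathcal G_i$. The
deformation is stationary on $\Sigma_j^0\cap Y_i$ and moves points by at most
$5b$. Extend its final displacement by zero over $\Sigma_j^0$, and then over
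$\Sigma_j$ with the same bound. Compose the resulting end map with the nearest
point retraction onto $\Pi_j$. This gives a map $\Sigma_j\lo\Pi_j$ that is
$8b$-close to $e_0$. By the Tietze theorem, the given deformations extend to a
homotopy $h_j:\Sigma_j\times I\lo\R^n$ from $e_0$ to this map, which is stationary
on $\Sigma_j^0$ and moves points by at most $8b$.

Now $\dim(\Sigma_j\times I)\le d-k+2<k$, and $h_j$ misses $P$ on
$(\Sigma_j\times\{0\})\cup(\Sigma_j^0\times I)$. So a small perturbation relative
to this set makes $h_j$ miss $P$ altogether. After it we may assume that:

\smallskip
(i) $h_j$ moves points by at most $9b$;

(ii) $|A_j(h_j(y,1))|<\epsilon$ for $y\in\Sigma_j$, where $\epsilon=2t\sqrt k$;

(iii) $\dist(h_j(y,\tau),\mathcal G_i)<\delta/8$ for $y\in\Sigma_j\cap Y_i$.

\smallskip
\noindent{\bf Step 4. The map $e'$.}
Let $\xi_j(y,\tau)=h_j(y,\tau)-e_0(y)$. Extend $\xi_j$ by zero over
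$(Y\times\{0\})\cup(e_0^{-1}(\Pi_j)\times I)$, and then over $Y\times I$ with
$|\xi_j|\le9b$. Choose pairwise disjoint open sets $U_j\supset\Sigma_j$ with
$U_j\cap\Gamma_i=\emptyset$ for $i\ne j$. Take them so small that, for $y\in U_j$
and $\tau\in I$, the point $e_0(y)+\xi_j(y,\tau)$ misses $P$, and lies within
$\delta/8$ of $\mathcal G_i$ when $y\in Y_i$. Let $\chi_j:Y\lo I$ equal $1$ on
$\Sigma_j$ and have support in $U_j$. Put
$$e_\tau(y)=e_0(y)+\sum_j\xi_j(y,\tau\chi_j(y)),\qquad e'=e_1 .$$
The total move from the original map is at most $b+2b+9b=c\delta$, and
$\dist(e'(Y_0),e'(Y_1))\ge\delta/4$.

It remains to estimate $\rho(e')$. Fix $j$ and let
$S=\{|A_j\circ e'|\ge\epsilon\}$. By (ii), $S$ misses $\Sigma_j$. The points of
$\Gamma_j\sm\Sigma_j$ are not moved and are mapped into $\Pi_j$, so $S$ misses all
of $\Gamma_j$. The maps $A_j\circ e_\tau$ have no zeros on $S$. On the sets $U_i$
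this holds by their choice, and elsewhere $e_\tau=e_0$. The linear homotopy from
$A_j\circ e_0$ to $u_j$ has no zeros on $S$ either.

By Borsuk's homotopy extension theorem, $A_j\circ e'|_S$ extends to a map
$v:Y\lo\R^k\sm\{0\}$. The map equal to $v$ on $S$ and to $\epsilon v/|v|$ off $S$
is continuous, has no zeros and is $2\epsilon$-close to $A_j\circ e'$. Adding the
two errors of size $t$ from Steps 1 and 2, we get
$\rho(e')\le2\epsilon+2t<\delta'$. \qed

\section{Remarks}

{\bf Remark 1.} The compactum of Theorem \ref{lower} is cut out of a cube by
countably many semialgebraic inequalities. It has the same cohomological dimension
for all nonzero groups, so the failure of Chogoshvili's claim does not depend on
any anomaly of cohomological dimension. Passing to a suitable component gives a
continuum of the same covering dimension.

\medskip
\noindent{\bf Remark 2.} The bound on complexity in Theorem \ref{lower} cannot be
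dropped. By Theorem \ref{alex}, a compactum removable from all polyhedra of
dimension $n-k$ has dimension at most $k-1$. So for $2\le k\le n-2$ the compactum
in Corollary \ref{bounded} must depend on $m$. The largest dimension of a
removable compactum stays equal to $n-\lceil n/k\rceil$ as one enlarges the family
of coordinate planes to any semialgebraic family of closed sets of dimension
$\le n-k$. It drops to $k-1$ when all $(n-k)$-dimensional polyhedra are allowed.

\medskip
\noindent{\bf Remark 3.} Unlike Theorem \ref{main}, Theorem \ref{emb} is not
claimed to be sharp, either in $d$ or in $n$. The inequality $d\le2k-3$ is used
twice: to make the sets $\Gamma_j$ disjoint, and to make the tracks miss the
planes. For $k=2$ the next value $d=2k-2$ is impossible for cubes, by \cite{dlr}.
For $k\ge3$ we do not know what happens beyond $2k-3$.

\begin{problem}
Does every finite-dimensional cube embed in some Euclidean space as a compactum
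removable from all planes of codimension $3$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ad} F. D. Ancel and T. Dobrowolski, On the Sternfeld--Levin
counterexamples to a conjecture of Chogoshvili--Pontrjagin, Topology Appl. 80
(1997), 7--19.

\bibitem{bcr} J. Bochnak, M. Coste and M.-F. Roy, Real Algebraic Geometry,
Springer, 1998.

\bibitem{ch} G. Chogoshvili, On a theorem in the theory of dimensionality,
Compositio Math. 5 (1938), 292--298.

\bibitem{dlr} T. Dobrowolski, M. Levin and L. R. Rubin, Certain 2-stable
embeddings, Topology Appl. 80 (1997), 81--90.

\bibitem{dr} A. N. Dranishnikov, On Chogoshvili's conjecture, Proc. Amer. Math.
Soc. 125 (1997), 2155--2160.

\bibitem{vdd} L. van den Dries, Tame Topology and O-minimal Structures, Cambridge
University Press, 1998.

\bibitem{en} R. Engelking, Theory of Dimensions, Finite and Infinite, Heldermann,
1995.

\bibitem{ll} M. Levin and W. Lewis, Some mapping theorems for extensional
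dimension, Israel J. Math. 133 (2003), 61--76.

\bibitem{ls} M. Levin and Y. Sternfeld, Atomic maps and the
Chogoshvili--Pontrjagin claim, Trans. Amer. Math. Soc. 350 (1998), 4623--4632.

\bibitem{lsp} J.-M. Lion and P. Speissegger, A geometric proof of the definability
of Hausdorff limits, Selecta Math. 10 (2004), 377--390.

\bibitem{mot} E. Matsuhashi, Y. Oshima and M. Tomie, On the
Chogoshvili--Pontrjagin claim (in Japanese), RIMS K\^oky\^uroku 2179.

\bibitem{ro} J. H. Roberts, A theorem on dimension, Duke Math. J. 8 (1941),
565--574.

\bibitem{st} Y. Sternfeld, Stability and dimension---a counterexample to a
conjecture of Chogoshvili, Trans. Amer. Math. Soc. 340 (1993), 243--251.

\end{thebibliography}

\end{document}
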